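\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}_{\Psi}}
\DeclareMathOperator{\osc}{osc}

\title[Polymer weight regularity by time inversion]{Regularity of polymer weight
profiles in Brownian last passage percolation, by time inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hammond proved that scaled weights in Brownian last passage percolation change by
order $\e^{1/2}$ when the endpoints move by $\e$, and that weight profiles grown
from general initial data have modulus of continuity $\e^{1/2}(\log\e^{-1})^{2/3}$.
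We give a short proof. Adding Dyson's equation to its time inversion cancels the
interaction term, and exhibits the narrow wedge profile as the average of two
Brownian motions plus an explicit drift. The quadrangle inequality reduces each of
the remaining questions to at most four such profiles. The argument gives Gaussian
tails and the logarithmic power $1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random interface in the Kardar--Parisi--Zhang (KPZ) class, seen at a late time
$n$, fluctuates on the scale $n^{1/3}$ and decorrelates over distances $n^{2/3}$.
At shorter distances it should be as rough as Brownian motion, whatever its shape
at time zero. In last passage percolation (LPP), the scaled interface is the weight
of an optimal path, or polymer, viewed as a function of the endpoint.

Hammond \cite{H} made this prediction quantitative for Brownian LPP, uniformly in
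$n$ and in the initial data. His proof starts from the Brownian Gibbs property and
monotone coupling of \cite{CH}, together with estimates for regular line ensembles
from \cite{H2} that rest on moderate deviation bounds for the Gaussian unitary
ensemble (GUE). It continues with uniform bounds on point-to-point weights, a dyadic
chaining in both endpoints, and a scale-by-scale localization of the starting point.

The narrow wedge case, where the starting point is fixed, has since been revisited.
Dauvergne and Vir\'ag \cite[Section 4]{DV} gave a shorter proof, using stochastic
domination of nonintersecting bridges, GUE tail bounds and chaining. Calvert,
Hammond and Hegde \cite{CHH} obtained strong comparisons with Brownian motion. The
closest earlier work is that of Wu \cite{Wu}, who proved L\'evy's modulus with
Gaussian tails for every centred curve of Dyson's Brownian motion. That proof shows
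that the law is a log-concave perturbation of Wiener measure, applies Harg\'e's
extension of Caffarelli's contraction theorem, and then chains. For general initial
data, Cator and Pimentel \cite{CP,Pi} trap increments between those of stationary
profiles in related models. The regularity of the limiting profile, the KPZ fixed
point, is studied in \cite{SV,DGL}.

We reach the following conclusions, which contain those of Hammond.
\begin{itemize}
\item Moving both endpoints by at most $\e$ changes the parabolically adjusted
weight by $R\e^{1/2}$ with probability at most $2e^{-(R/160)^2}$
(Theorem~\ref{t.one}).
\item Profiles from general initial data, and their weak limits, have modulus of
continuity $\e^{1/2}(\log\e^{-1})^{1/2}$, with a random prefactor that has Gaussian
tails (Theorems~\ref{t.two} and~\ref{t.three}).
\end{itemize}
One auxiliary assertion of \cite{H}, almost sure continuity at finite $n$ for every
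measurable initial condition, is false as stated. We give a counterexample and a
replacement in Subsection~\ref{s.weak}.

The proof rests on one identity. The largest eigenvalue $\lambda$ of a Hermitian
Brownian motion of any dimension satisfies
\[
d\lambda(t)=\tfrac12\big(d\beta_1(t)+d\beta_2(t)\big)+\frac{\lambda(t)}{2t}\,dt ,
\]
where $\beta_1$ and $\beta_2$ are standard Brownian motions. They are dependent,
but the triangle inequality does not need independence. So the path estimates we
require are inherited directly from Brownian motion, with no resampling, transport
or chaining argument. The drift is controlled by a crude bound on $\lambda(1)$.

The identity is an instance of the forward--backward martingale decomposition of
Lyons and Zheng \cite{LZ}, a standard tool for tagged particles in reversible
systems of interacting Brownian motions; see for example \cite{OT}. Our other tool,
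the quadrangle inequality, is also standard. We use it for a sandwich like that of
\cite{CP,Pi}, and it is used to prove tightness in two parameters in
\cite[Section 4]{DV2}. Our contribution is to show that these two tools suffice.

\subsection{The model}

Fix an integer $n\ge1$ and independent two-sided standard Brownian motions
$B_0,\dots,B_n$. For $s\le t$, let
\[
M(s,t)=\max_{s=s_0\le s_1\le\dots\le s_{n+1}=t}\ \sum_{k=0}^n
\big(B_k(s_{k+1})-B_k(s_k)\big).
\]
Call $(x,y)$ \emph{admissible} if $y-x\ge-n^{1/3}/2$. The \emph{weight} of an
admissible pair is
\[
W(x,y)=2^{-1/2}n^{-1/3}\Big(M\big(2n^{2/3}x,\;n+2n^{2/3}y\big)-2n-2n^{2/3}(y-x)\Big).
\]
This continuous function of $(x,y)$ is denoted $\mathsf{Wgt}_{n;(x,0)}^{(y,1)}$ in
\cite{H}. Put $Q(z)=2^{-1/2}z^2$, and write $\osc_I h=\sup_I h-\inf_I h$.

\subsection{Main results}

The three theorems are numbered to match those of \cite{H}. The statements there
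involve two constants, $c\in(0,1/2]$ and $C\ge1$, and a third, $c_1\le1/8$. We
recover those statements for all such values.

\subsubsection{Moving both endpoints}

\begin{theorem}\label{t.one}
Let $n\ge2^{18}$, $\e\in(0,1]$ and $|x-y|\le n^{1/6}$. Put
$\Delta(u,v)=W(u,v)+Q(v-u)$. For all $R>0$,
\[
\PP\Big(\osc_{[x,x+\e]\times[y,y+\e]}\Delta\ \ge\ R\e^{1/2}\Big)
\le 2e^{-(R/160)^2}.
\]
\end{theorem}

In \cite[Theorem 1.1]{H}, this probability is bounded by
$10032\,C\exp\{-c_12^{-21}R^{3/2}\}$ when $\e\le2^{-4}$, $n\ge10^{32}c^{-18}$,
$|x-y|\le cn^{1/18}/12$ and $10^4\le R\le10^3n^{1/18}$. These hypotheses imply ours,
and $(R/160)^2\ge2^{-8}R^{3/2}$ for $R\ge10^4$, so that result follows.

\subsubsection{Profiles from general initial data}

For $\Psi=(\Psi_1,\Psi_2,\Psi_3)\in(0,\infty)^3$, let $\cI$ consist of the
measurable $f:\R\to\R\cup\{-\infty\}$ with $f(x)\le\Psi_1(1+|x|)$ for all $x$ and
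$\sup_{[-\Psi_2,\Psi_2]}f>-\Psi_3$. The \emph{weight profile} of $f$ is
\[
F(y)=F_{n,f}(y)=\sup_{x\le y+n^{1/3}/2}\big(f(x)+W(x,y)\big),\qquad y\in[-1,1].
\]
For a function $h$ on an interval $I$ of length two, set
\[
[h]_I=\sup_{y,y'\in I,\ y<y'}\frac{|h(y')-h(y)|}{\phi(y'-y)},
\qquad \phi(d)=\big(d\log(6/d)\big)^{1/2}.
\]
Note that $\phi(d)\ge d^{1/2}$ on $(0,2]$. We drop the subscript when $I=[-1,1]$.
Finally, put $\rho_0=16(1+\Psi_1+\Psi_2+\Psi_3)$.

\begin{theorem}\label{t.two}
There is an absolute constant $\kappa>0$ such that the following holds. If
$f\in\cI$ and $\rho_0\le\rho\le n^{1/3}/8$, then, with probability at least
$1-8e^{-\kappa\rho^2}$, the profile $F$ is finite,
\[
[F]\le5\rho\qquad\text{and}\qquad|F(1)-W(1,1)|\le2\rho^2 .
\]
\end{theorem}

The quantity considered in \cite{H} is
\[
S(h)=\sup_{y,y'\in[-1,1],\ 0<y'-y<e^{-1}}
\frac{|h(y')-h(y)|}{(y'-y)^{1/2}\big(\log(y'-y)^{-1}\big)^{2/3}} .
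\]
We will deduce that there are $c',r_0>0$, depending only on $\Psi$, such that
\begin{equation}\label{e.H}
\PP\big(S(F)\ge r\big)\le
2^{47}c^{-4/3}r^{-2}(\log r)^{4/3}\ \vee\ 4e^{-c'n^{1/12}}
\end{equation}
for all $f\in\cI$, $n\ge1$ and $r\ge r_0$. This is \cite[Theorem 1.2]{H}, except
that the supremum there is restricted to $y'-y>2e^{-c'n^{1/12}}$.

\subsubsection{Weak limits}\label{s.weak}

Let $\cC$ be the space of continuous real functions on $[-1,1]$ with the uniform
norm. For Borel sets $A\subset\cC$, let $\nu_{n,f}(A)=\PP(F_{n,f}\in A)$.

\begin{theorem}\label{t.three}
Fix $\Psi\in(0,\infty)^3$.
\begin{enumerate}
\item Let $f\in\cI$. If $n\ge(8\rho_0)^3$, then
$\nu_{n,f}(\cC)\ge1-8e^{-\kappa n^{2/3}/64}$. If
$n>2^{-3/2}\Psi_1^3\vee8(\Psi_2+1)^3$, then $F$ is almost surely finite, and it is
almost surely continuous provided that $f$ is continuous on
$[n^{1/3}/2-1,n^{1/3}/2+1]$ as a map into $[-\infty,\infty)$.
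\item For each $\delta>0$ there are a compact set $\mathcal K\subset\cC$ and an
integer $n_0$ such that $\nu_{n,f}(\mathcal K)\ge1-\delta$ for all $n\ge n_0$ and
$f\in\cI$.
\item Let $\nu$ be a subsequential weak limit of $\nu_{n,f_n}$, where $f_n\in\cI$.
Then $\nu$ is a probability measure, and $\nu([h]>5\rho)\le8e^{-\kappa\rho^2}$ for
all $\rho\ge\rho_0$. Moreover,
$\nu(S(h)\ge r)\le2^{47}c^{-4/3}r^{-2}(\log r)^{4/3}$ for all $r\ge r_0$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) contain \cite[Theorem 1.3(2,3)]{H}. Part (1) of that theorem
asserts almost sure continuity with no proviso on $f$, but some proviso is needed.
Let $x_1=n^{1/3}/2$, and let $f$ vanish at $0$ and $x_1$ and equal $-\infty$
elsewhere. Then $F(y)=W(0,y)$ for $y<0$, whereas $F(0)=W(0,0)\vee W(x_1,0)$. Since
$M(n,n)=0$, the profile jumps at zero whenever $M(0,n)<n$. This event has positive
probability, because $n^{-1/2}M(0,n)$ has the law of the largest GUE eigenvalue.

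\subsection{The plan of the paper}

Section~\ref{s.basics} records a norm and two elementary properties of weights.
Section~\ref{s.wedge} proves the identity above and draws its consequences for the
narrow wedge. Section~\ref{s.one} proves Theorem~\ref{t.one}, and
Section~\ref{s.two} proves Theorems~\ref{t.two} and~\ref{t.three}. No result of
\cite{H} or its companion papers is used.

\section{Preliminaries: a norm, symmetry and the quadrangle inequality}
\label{s.basics}

\subsection{The subgaussian norm}

For a real random variable $Y$, let $\|Y\|=\inf\{a>0:\E e^{Y^2/a^2}\le2\}$. This is
a norm, it is monotone in $|Y|$, and $\|1\|\le5/4$. Markov's and Jensen's
inequalities give
\[
\PP(|Y|\ge r)\le2e^{-r^2/\|Y\|^2},\qquad
\Big\|\int|Y_u|\,du\Big\|\le\int\|Y_u\|\,du .
\]
We use the Gaussian concentration inequality \cite[Chapter 5]{BLM}: a $1$-Lipschitz
function $Y$ of a standard Gaussian vector satisfies
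$\E e^{\theta(Y-\E Y)}\le e^{\theta^2/2}$ for all real $\theta$. It follows that
$\|Y-\E Y\|\le2$, and that the maximum of $m$ such centred variables has mean at
most $\sqrt{2\log m}$.

A \emph{Brownian motion} on an interval will mean a continuous process with the
increments of standard Brownian motion. For such a process $\beta$ and an absolute
constant $K_0$,
\begin{equation}\label{e.bm}
\|\osc_I\beta\|\le4|I|^{1/2},\qquad
\big\|[\beta]_I\big\|\le K_0\ \ (\text{if }|I|=2),\qquad
\Big\|\sup_z\frac{|\beta(z)-\beta(0)|}{1+|z|}\Big\|\le K_0 .
\end{equation}
The first bound holds by the reflection principle. The other two seminorms are
almost surely finite, by L\'evy's modulus of continuity and the law of large
numbers. Fernique's theorem \cite{F} states that an almost surely finite measurable
seminorm $Y$ of a centred Gaussian process has $\|Y\|<\infty$.

\subsection{Two properties of weights}

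The \emph{narrow wedge profile} is $w(z)=W(0,z)$, defined for $z\ge-n^{1/3}/2$. The
law of the increments of $(B_k)$ is preserved by translation, and by the half-turn
$B_k(s)\mapsto-B_{n-k}(-s)$. Hence, for fixed $x$ and $y$,
\begin{equation}\label{e.sym}
z\mapsto W(x,x+z)\quad\text{and}\quad z\mapsto W(y-z,y)
\quad\text{each have the law of }w.
\end{equation}

\begin{lemma}[Quadrangle inequality]\label{l.quad}
If $x\le x'$, $y\le y'$ and $(x',y)$ is admissible, then
\[
W(x,y')-W(x,y)\le W(x',y')-W(x',y).
\]
\end{lemma}

\begin{proof}
Take maximizing lists $(s_k)$ for $(x,y')$ and $(s_k')$ for $(x',y)$. Then
$(s_k\wedge s_k')$ is a list for $(x,y)$, and $(s_k\vee s_k')$ is a list for
$(x',y')$. The expression maximized in $M$ is a sum of functions of one coordinate
each, so the new lists have the same total as the old ones. The linear centring
terms in $W$ cancel.
\end{proof}

\section{The narrow wedge profile as an average of two Brownian motions}
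\label{s.wedge}

\subsection{Inputs from random matrix theory}

Let $H(t)$ be Hermitian Brownian motion of size $n+1$, started from zero. Its
diagonal entries, and $\sqrt2$ times the real and imaginary parts of its entries
above the diagonal, are independent standard Brownian motions. Let
$\lambda=\lambda_0\ge\lambda_1\ge\dots\ge\lambda_n$ be its eigenvalues. We use four
classical facts.
\begin{enumerate}
\item[(A)] (O'Connell and Yor \cite{OY}.) The processes $(M(0,t))_{t\ge0}$ and
$(\lambda(t))_{t\ge0}$ have the same law.
\item[(B)] (Dyson; see \cite[Section 4.3]{AGZ}.) Almost surely the eigenvalues are
distinct for all $t>0$. For a Brownian motion $\beta_1$,
\begin{equation}\label{e.dyson}
d\lambda(t)=d\beta_1(t)+b(t)\,dt,\qquad
b(t)=\sum_{j=1}^n\frac1{\lambda(t)-\lambda_j(t)} .
\end{equation}
\item[(C)] (The tridiagonal model \cite{DE}.) The spectrum of $H(1)$ has the law of
that of a symmetric tridiagonal matrix with diagonal $g_0,\dots,g_n$ and
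off-diagonal $\gamma_n,\dots,\gamma_1$. These entries are independent, $g_i$ is
standard normal, and $\sqrt2\gamma_k$ is the length of a standard Gaussian vector
in $\R^{2k}$.
\item[(D)] (Tracy and Widom; see \cite[Chapter 3]{AGZ}.) The variables
$n^{1/6}(\lambda(1)-2\sqrt n)$, $n\ge1$, are tight.
\end{enumerate}
Fact (D) is needed only for the compactness in Theorem~\ref{t.three}. For
regularity, the next much weaker bound is enough. Put
$\xi(t)=t^{-1/2}\lambda(t)-2\sqrt n$. By scaling, its law does not depend on $t>0$.

\begin{lemma}\label{l.point}
If $n\ge2^{18}$, then $\|\xi(t)\|\le7\sqrt{\log n}\le7n^{1/6}$.
\end{lemma}

\begin{proof}
The variable $\gamma_k^2$ has mean and variance $k$, and
$|\gamma_k-\sqrt k|\le k^{-1/2}|\gamma_k^2-k|$. Thus
$\sqrt k-1\le\E\gamma_k\le\sqrt k$. Gershgorin's theorem and Gaussian concentration
give
\[
\E\lambda(1)\le\E\max_i g_i+2\,\E\max_k\gamma_k\le2\sqrt n+3\sqrt{2\log(n+1)} .
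\]
Test the tridiagonal matrix against the unit vector that is constant on the first
$m=\lceil\sqrt n\rceil$ coordinates and zero elsewhere. Since
$\sqrt{n-m}\ge\sqrt n-2$, this gives
\[
\E\lambda(1)\ge2(1-1/m)\big(\sqrt{n-m}-1\big)\ge2\sqrt n-8 .
\]
Hence $|\E\xi(1)|\le5\sqrt{\log n}$. Also $\|\xi(1)-\E\xi(1)\|\le2$, because
$\lambda(1)$ is a $1$-Lipschitz function of the standard normal variables that make
up $H(1)$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Cancelling the interaction}

\begin{proposition}\label{p.key}
There are Brownian motions $\beta_1,\beta_2$ on $(0,\infty)$ such that
\[
d\lambda(t)=\tfrac12\big(d\beta_1(t)+d\beta_2(t)\big)+\frac{\lambda(t)}{2t}\,dt .
\]
\end{proposition}

\begin{proof}
By time inversion, $uH(1/u)$ is again a Hermitian Brownian motion. Its largest
eigenvalue is $u\lambda(1/u)$, and its interaction term is $u^{-1}b(1/u)$. So (B)
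provides a Brownian motion $\tilde\beta$ with
\[
d\big(u\lambda(1/u)\big)=d\tilde\beta(u)+u^{-1}b(1/u)\,du .
\]
Substitute $u=1/t$ and write $Z(t)=\tilde\beta(1/t)$. The equation becomes
$d(\lambda(t)/t)=dZ(t)-t^{-1}b(t)\,dt$. Multiplying by $t$ gives
\begin{equation}\label{e.back}
d\lambda(t)-\frac{\lambda(t)}t\,dt=d\beta_2(t)-b(t)\,dt,
\qquad\text{where }d\beta_2(t)=t\,dZ(t).
\end{equation}
These steps are pathwise, since the integral of $t$ against a continuous function
is defined by integration by parts. The process $Z$ has independent centred
Gaussian increments of variance $t^{-2}dt$, so the Wiener integral $\beta_2$ is a
Brownian motion. Now add \eqref{e.dyson} and \eqref{e.back}.
\end{proof}

\subsection{The identity in scaled coordinates}

For $z\ge-n^{1/3}/2$, write
\[
\tau=\tau(z)=1+2n^{-1/3}z,\qquad Q_n(z)=2^{-1/2}n^{2/3}(\sqrt\tau-1)^2 .
\]
The function $Q_n$ plays the role of the parabola at finite $n$. It is convex,
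because $Q_n'=2^{1/2}n^{1/3}(1-\tau^{-1/2})$ is increasing. With $s=\sqrt\tau$, we
have
\[
Q_n(z)=\frac{2^{3/2}z^2}{(1+s)^2},\qquad
Q_n'(z)=\frac{2^{3/2}z}{s(1+s)},\qquad
Q'(z)-Q_n'(z)=\frac{2^{3/2}(s+2)}{s(1+s)^2}\,n^{-1/3}z^2 .
\]
On $I_n=[-n^{1/3}/4,n^{1/3}/4]$ we have $\tau\in[1/2,3/2]$, and therefore
\begin{equation}\label{e.Q}
z^2/2\le Q_n(z)\le z^2,\qquad|Q_n'(z)|\le3|z|,\qquad
|Q'(z)-Q_n'(z)|\le4n^{-1/3}z^2 .
\end{equation}

\begin{proposition}\label{p.wedge}
Let $n\ge2^{18}$ and $X(z)=w(z)-w(0)+Q_n(z)$. There is an absolute constant $K$ such
that:
\begin{enumerate}
\item $\|\osc_IX\|\le11|I|^{1/2}$ for each interval $I\subset I_n$ with $|I|\le1$;
\item $\big\|[X]_I\big\|\le K$ for each interval $I\subset I_n$ with $|I|=2$;
\item $\big\|\sup_{z\ge-n^{1/3}/2}|X(z)|/(1+|z|)\big\|\le K$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (A), we may take $w(z)=2^{-1/2}n^{-1/3}(\lambda(t)-n-t)$ with $t=n\tau(z)$. Here
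$dt=2n^{2/3}dz$ and
$\lambda(t)/(2t)=\tau^{-1/2}\big(1+\tfrac12n^{-1/2}\xi(t)\big)$. Thus
Proposition~\ref{p.key} reads
\[
X(z)=\tfrac12\big(\hat\beta_1(z)+\hat\beta_2(z)\big)+\int_0^zV(u)\,du,
\qquad V(z)=n^{-1/6}(2\tau)^{-1/2}\xi(n\tau),
\]
where $\hat\beta_i(z)=2^{-1/2}n^{-1/3}(\beta_i(n\tau)-\beta_i(n))$ are Brownian
motions. By the triangle inequality, their average obeys the three bounds in
\eqref{e.bm}. It remains to treat the integral. Lemma~\ref{l.point} gives
$\|V(z)\|\le7$ for $z\in I_n$.

(1) The oscillation of the integral on $I$ is at most $\int_I|V|$, whose norm is at
most $7|I|\le7|I|^{1/2}$.

(2) By Cauchy--Schwarz, the integral has seminorm $[\,\cdot\,]_I$ at most
$(\int_IV^2)^{1/2}$. This has norm at most $7\sqrt2$, since Jensen's inequality
gives
\[
\E\exp\Big\{\tfrac12\int_I V^2/49\Big\}\le\tfrac12\int_I\E e^{V^2/49}\le2 .
\]

(3) For every $z$, the ratio $|\int_0^zV|/(1+|z|)$ is at most
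$\int|V(u)|(1+|u|)^{-1}du$, taken over the whole domain. By Lemma~\ref{l.point},
this integral has norm at most
\[
7n^{-1/6}\sqrt{\log n}\int_{-n^{1/3}/2}^\infty\frac{\tau(u)^{-1/2}}{1+|u|}\,du
\le7n^{-1/6}\sqrt{\log n}\,
\bigg(\log n+\int_{\tau>0,\ |\tau-1|>1/2}\frac{d\tau}{\sqrt\tau\,|\tau-1|}\bigg).
\]
The two terms come from $I_n$ and its complement. The right side is bounded in $n$.
\end{proof}

\section{Moving both endpoints: the proof of Theorem~\ref{t.one}}\label{s.one}

Let $I=[x,x+\e]$ and $J=[y,y+\e]$. Consider the oscillations of $\Delta$ along three
sides of the square $I\times J$:
\[
O_1=\osc_J\Delta(x,\cdot),\qquad O_2=\osc_J\Delta(x+\e,\cdot),\qquad
O_3=\osc_I\Delta(\cdot,y).
\]
By \eqref{e.sym}, each has the law of the oscillation of $w+Q$ on an interval of
length $\e$ inside $[-2n^{1/6},2n^{1/6}]$. That range lies in $I_n$ because
$n\ge2^{18}$, and $|Q'-Q_n'|\le16$ on it by \eqref{e.Q}.
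Proposition~\ref{p.wedge}(1) gives
\[
\|O_i\|\le11\e^{1/2}+\tfrac54\cdot16\e\le31\e^{1/2}.
\]

Let $u\in I$, and let $v\le v'$ lie in $J$. By Lemma~\ref{l.quad}, the increment
$W(u,v')-W(u,v)$ lies between its values at $u=x$ and $u=x+\e$. The increment
$Q(v'-u)-Q(v-u)$ varies by at most $\sqrt2\e^2$ as $u$ ranges over $I$. Hence
\[
\osc_J\Delta(u,\cdot)\le O_1+O_2+\sqrt2\e^2\qquad\text{for every }u\in I .
\]
Any two points of the square are joined by the route
$(u_1,v_1)\to(u_1,y)\to(u_2,y)\to(u_2,v_2)$. Therefore
\[
\osc_{I\times J}\Delta\le2\big(O_1+O_2+\sqrt2\e^2\big)+O_3 .
\]
The right side has norm at most $(5\cdot31+4)\e^{1/2}\le160\e^{1/2}$, and the
theorem follows. \qed

\section{General initial data: the proofs of Theorems~\ref{t.two}
and~\ref{t.three}}\label{s.two}

\subsection{Proof of Theorem~\ref{t.two}}

Put $L=\rho+1$. The hypotheses imply that $\rho\ge16$, $n\ge2^{18}$ and
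$[-\rho-2,\rho+2]\subset I_n$. They also imply that each of $\Psi_1$, $\Psi_2+1$ and
$\Psi_3$ is at most $\rho/16$. Consider the four random variables
\[
G_\pm=\sup_{z\ge-n^{1/3}/2}\frac{|W(\pm1-z,\pm1)-W(\pm1,\pm1)+Q_n(z)|}{1+|z|},
\qquad
\Gamma_\pm=\big[\,y\mapsto W(\pm L,y)+Q_n(y\mp L)\,\big].
\]
By \eqref{e.sym} and Proposition~\ref{p.wedge}(2,3), each has norm at most $K$. So
all four are at most $\rho/8$ with probability at least $1-8e^{-\kappa\rho^2}$,
where $\kappa=(8K)^{-2}$. The rest of the proof is deterministic on this event,
which does not depend on $f$.

\medskip\noindent\emph{Locating the starting point.}
Choose $x_0\in[-\Psi_2,\Psi_2]$ with $f(x_0)>-\Psi_3$. We claim that
\begin{equation}\label{e.loc}
f(x)+W(x,y)\le f(x_0)+W(x_0,y)
\end{equation}
whenever $|x|>L$, $|y|\le1$ and $(x,y)$ is admissible. By Lemma~\ref{l.quad}, the
difference $W(x,y)-W(x_0,y)$ is nondecreasing in $y$ if $x>L$, and nonincreasing if
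$x<-L$. So we may assume that $y=1$ in the first case and $y=-1$ in the second.

Put $z=y-x$ and $z_0=y-x_0$. Then $|z|=|x|-1>\rho$ and $|z_0|\le\rho/16$. Since
$Q_n$ is convex, vanishes at zero and satisfies $Q_n(\pm\rho)\ge\rho^2/2$, we have
$Q_n(z)\ge\rho|z|/2$. Using $G_\pm\le\rho/8$ and $Q_n(z_0)\le z_0^2$, we see that
the left side of \eqref{e.loc} minus the right side is at most
\[
\Psi_1(2+|z|)+\big(\Psi_3+z_0^2\big)+\frac\rho8\big(2+|z|+|z_0|\big)-Q_n(z)
\ \le\ \rho|z|\Big(\frac18+\frac18+\frac14-\frac12\Big)=0 .
\]
This proves the claim. All pairs in $[-L,L]\times[-1,1]$ are admissible, so
\begin{equation}\label{e.F}
F(y)=\sup_{|x|\le L}\big(f(x)+W(x,y)\big)\qquad\text{for all }y\in[-1,1].
\end{equation}
In particular, $F$ is finite.

\medskip\noindent\emph{Trapping the increments.}
Let $-1\le y<y'\le1$ and $d=y'-y$. By \eqref{e.F} and then Lemma~\ref{l.quad},
\[
|F(y')-F(y)|\le\sup_{|x|\le L}|W(x,y')-W(x,y)|
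=\max_\pm|W(\pm L,y')-W(\pm L,y)| .
\]
By $\Gamma_\pm\le\rho/8$ and \eqref{e.Q}, this is at most
$\frac\rho8\phi(d)+3(\rho+2)d$. Since $d\le\sqrt2\,\phi(d)$ and $\rho\ge16$, we
obtain $[F]\le5\rho$.

\medskip\noindent\emph{The value at one point.}
For $|x|\le L$, the bound on $G_+$ and \eqref{e.Q} give
$|W(x,1)-W(1,1)|\le\frac\rho8(\rho+3)+(\rho+2)^2$. Also
$-\Psi_3\le\sup_{[-L,L]}f\le\Psi_1(\rho+2)$. By \eqref{e.F}, it follows that
$|F(1)-W(1,1)|\le2\rho^2$. \qed

\subsection{Deducing \eqref{e.H}}

For $d<e^{-1}$ we have $\log(6/d)\le3\log d^{-1}\le3(\log d^{-1})^{4/3}$. Hence
$S(h)\le\sqrt3\,[h]$, so that
\begin{equation}\label{e.S}
S(h)\ge r>0\quad\text{implies}\quad[h]>5r/9 .
\end{equation}
If $r\ge9\rho_0$ and $n\ge(8\rho_0)^3$, then Theorem~\ref{t.two} with
$\rho=(r/9)\wedge(n^{1/3}/8)$ gives
\[
\PP\big(S(F)\ge r\big)\le8e^{-\kappa r^2/81}\ \vee\ 8e^{-\kappa n^{2/3}/64}.
\]
Choose $r_0\ge9\rho_0$ so that the first term is at most $r^{-2}$ for $r\ge r_0$.
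Choose $n_1\ge(8\rho_0)^3$ so that the second is at most $4e^{-n^{1/12}}$ for
$n\ge n_1$. Set $c'=n_1^{-1/12}$. Then \eqref{e.H} holds for $n\ge n_1$, and for
$n<n_1$ its right side exceeds one. \qed

\subsection{Proof of Theorem~\ref{t.three}}

\noindent(1) The first assertion is Theorem~\ref{t.two} with $\rho=n^{1/3}/8$. For
the others, put $x_*=n^{1/3}/2-1$, which exceeds $\Psi_2$. Write $F=F_1\vee F_2$,
where $F_1(y)$ is the supremum over $x\le x_*$ and $F_2(y)$ is the supremum over
$x_*\le x\le x_*+1+y$.

Each $B_k$ grows sublinearly. So, almost surely, as $x\to-\infty$ we have
$W(x,y)/|x|\to-2^{1/2}n^{1/3}<-\Psi_1$ uniformly in $y\in[-1,1]$. The supremum
defining $F_1$ may thus be restricted to a random compact interval containing
$[-\Psi_2,\Psi_2]$. Uniform continuity of $W$ shows that $F_1$ is finite and
continuous. The function $F_2$ is bounded above. Under the proviso on $f$, it is the
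maximum of a continuous function over a continuously varying compact interval, and
so is continuous as a map into $[-\infty,\infty)$.

\medskip\noindent(2) By \eqref{e.sym} and (A), the variable $W(1,1)$ has the law of
$2^{-1/2}n^{1/6}(\lambda(1)-2\sqrt n)$. By (D), there is $A$ such that
$\PP(|W(1,1)|>A)\le\delta/2$ for all $n$. Choose $\rho\ge\rho_0$ with
$8e^{-\kappa\rho^2}\le\delta/2$. The set
\[
\mathcal K=\big\{h\in\cC:\ [h]\le5\rho,\ |h(1)|\le A+2\rho^2\big\}
\]
is compact by the Arzel\`a--Ascoli theorem. Theorem~\ref{t.two} gives
$\nu_{n,f}(\mathcal K)\ge1-\delta$ for all $n\ge(8\rho)^3$ and $f\in\cI$.

\medskip\noindent(3) Part (1) shows that $\nu$ has mass one. The set
$\{h:[h]>5\rho\}$ is open in $\cC$, so the portmanteau theorem and
Theorem~\ref{t.two} bound its $\nu$-measure by $8e^{-\kappa\rho^2}$. Taking
$\rho=r/9$ and using \eqref{e.S}, we find that
$\nu(S(h)\ge r)\le8e^{-\kappa r^2/81}\le r^{-2}$ for $r\ge r_0$. This implies the
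last assertion. \qed

\end{document}
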